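\documentclass[11pt,reqno]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\CP}{\mathfrak P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\CX}{\mathcal X}
\newcommand{\ca}{\mathbf{ca}}
\newcommand{\LPhi}{L^\Phi(\mathfrak P)}
\newcommand{\Linfty}{L^\infty(\mathfrak P)}
\newcommand{\peq}{\preceq}
\newcommand{\ep}{\varepsilon}

\title[Separability in robust Orlicz spaces]{Separability in robust Orlicz spaces:\\ an elementary approach}
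\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liebrich and Nendel showed that, on a separable subspace of a robust Orlicz space, the quasi-sure order is the almost sure order of one probability measure. We derive this theorem from the triangle inequality, without dual spaces, weak* topologies, or compactness. We also give a direct proof of their companion theorem, which characterises the Dedekind $\sigma$-complete spaces among the separable generating sublattices. That proof needs neither the structure theory of Banach lattices nor the Daniell--Stone Theorem.
\end{abstract}

\maketitle

\section{Introduction}

A financial model with Knightian uncertainty specifies a set $\CP$ of priors, and one payoff dominates another if it does so almost surely under every prior. In important examples, such as volatility uncertainty, no single measure has the same null sets as $\CP$. A single measure may nevertheless suffice to compare all payoffs in a given model space. Bion-Nadal \& Kervarec \cite{BK} found such a measure for closures of bounded continuous functions under worst-case $L^p$-norms, assuming that $\CP$ is weakly relatively compact.

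Liebrich \& Nendel \cite{LN} traced the phenomenon to \textit{separability}. They attach an Orlicz function $\phi_\P$, and thus a Luxemburg seminorm $\|\cdot\|_\P$, to each prior, and study the \textit{robust Orlicz space} $\LPhi$ with norm
\[\|X\|=\sup_{\P\in\CP}\|X\|_\P.\]
Their main theorem embeds every separable subspace of $\LPhi$, together with its order, in a classical $L^1$-space over the same measurable space. The purpose of this note is to simplify its proof, with no additional assumption on the priors, the Orlicz functions, or the subspace.

\section{Main results and related literature}

Both theorems below are due to Liebrich \& Nendel; our contribution lies in the proofs. Numbering and comments refer to the arXiv version of \cite{LN}. No result of that paper is used.

\subsection{Collapse of the quasi-sure order}
Theorem~\ref{thm.main} is the main theorem \cite[Theorem 3.8]{LN}. The original proof, the only one we know of in this generality, views the normalised priors as points of the dual unit ball of the subspace. That ball is weak* compact and metrisable, so its subsets are separable, and one mixes a weak* dense sequence of priors. Compactness and metrisability in the dual are also the tools of \cite{BK}. For subspaces which are not lattices, a further reduction is needed, cf.\ Remark~\ref{rem:compare}(1).

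We take a dense sequence $(X_n)$ in the subspace itself and, for each $n$, a prior which captures half of the norm of the \textit{negative part} $X_n^-$. Every $X$ which is nonnegative under these priors then satisfies
\[\|X^-\|\le 3\|X-X_n\|,\quad\text{for all }n\in\N,\]
and the theorem follows. This one estimate replaces the Banach--Alaoglu Theorem, the metrisation of the dual ball, the passage to a dense set of priors, and the reduction to lattices.

Two of the ingredients are classical. Countable mixtures of priors go back at least to Halmos \& Savage \cite{HS}. Norming a dense sequence is the textbook way to embed a separable normed space in $\ell^\infty$, or to find a strictly positive functional on a separable Banach lattice. There one uses Hahn--Banach functionals, which need not be measures, let alone mixtures of priors. We apply the device to the given seminorms and to negative parts instead.

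\subsection{Order completeness}
Theorem~\ref{thm.super} is the second main result, \cite[Theorem 4.7]{LN}. Its central claim is that a closed separable generating sublattice can only be Dedekind $\sigma$-complete if it is the closure of the bounded random variables. The proof in \cite{LN} quotes the theorem that separable Dedekind $\sigma$-complete Banach lattices have order continuous norm. It then represents the dual by measures via the Daniell--Stone Theorem, and uses these measures to identify lattice suprema with pointwise ones.

We replace these three steps by Lemma~\ref{lem:fill}. It concerns only those increasing sequences whose increments can be made disjoint by selecting indices, and no other sequences are needed. Forming uncountably many suprema of a disjoint sequence is the idea behind the $\ell^\infty$-embedding theorem of Lozanovskii and Mekler, cf.\ \cite[Section 1.a]{LT}. The level set argument for Lemma~\ref{lem:bounded} and the last step of the implication from (5) to (3) are adapted from \cite{LN}.

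\medskip

\noindent{\bf Structure of the Paper:} Section~\ref{sec.orlicz} contains the definitions and the main theorem, Section~\ref{sec.lattice} treats sublattices, and Section~\ref{sec.conclusion} is a brief summary. The proofs are given in Appendices~\ref{app.A} and~\ref{app.B}. For the main theorem, Section~\ref{sec.orlicz} and Appendix~\ref{app.A} suffice.

\medskip

\noindent{\bf Notation:} Let $\CP$ be a nonempty set of probability measures on a measurable space $(\Omega,\CF)$. An event is \textit{polar} if it is null for every $\P\in\CP$, and \textit{quasi surely} (q.s.) means outside a polar event. Real random variables modulo q.s.\ equality form a vector lattice $L^0(\CP)$ under the q.s.\ order $\peq$, and the bounded ones form $\Linfty$. We set $X^+:=X\vee0$ and $X^-:=(-X)^+$. For sets $\mathfrak Q$ and $\mathfrak R$ of finite signed measures, $\mathfrak Q\ll\mathfrak R$ means that an event which is $|\nu|$-null for all $\nu\in\mathfrak R$ is $|\mu|$-null for all $\mu\in\mathfrak Q$. If the converse also holds, we write $\mathfrak Q\approx\mathfrak R$. Braces around singletons are omitted. The set $\CP$ is \textit{countably convex} if it contains all countable convex combinations of its elements.

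\section{Separable subspaces of robust Orlicz spaces}\label{sec.orlicz}

Fix a family $\Phi=(\phi_\P)_{\P\in\CP}$ of \textit{Orlicz functions}. That is, each $\phi_\P\colon[0,\infty)\to[0,\infty]$ is convex, nondecreasing, and lower semicontinuous, vanishes at $0$, and is neither identically $0$ nor identically $\infty$ on $(0,\infty)$.

\begin{definition}
For $X\in L^0(\CP)$ and $\P\in\CP$, let
\[\|X\|_\P:=\inf\big\{\lambda>0\,\big|\,\E_\P[\phi_\P(|X|/\lambda)]\le1\big\}\quad\text{and}\quad\|X\|:=\sup_{\P\in\CP}\|X\|_\P.\]
The \textit{robust Orlicz space} $\LPhi$ consists of all $X$ with $\|X\|<\infty$.
\end{definition}

Each $\|\cdot\|_\P$ is a seminorm on $\LPhi$, and $\|X\|_\P\le\|Y\|_\P$ whenever $|X|\le|Y|$ $\P$-a.s. By convexity, we can fix $t_\P\ge1$ with $\phi_\P(t_\P)\ge1$, and then $x\le t_\P(1+\phi_\P(x))$ for all $x\ge0$. Inserting $x=|X|/\lambda$ with $\lambda>\|X\|$ and taking expectations gives the familiar bound
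\begin{equation}\label{eq:L1}
\E_\P[|X|]\le 2t_\P\|X\|,\quad\text{for }X\in\LPhi.
\end{equation}
In particular, $\|\cdot\|$ is a norm.

For a vector sublattice $\CX\subset\LPhi$, let $\ca(\CX)$ be the set of finite signed measures $\mu\ll\CP$ for which $X\mapsto\int X\,{\rm d}|\mu|$ is real-valued and continuous on $\CX$. The probability measures among them form $\ca^1_+(\CX)$. For $\P^*\in\ca^1_+(\LPhi)$, the \textit{canonical projection} $J_{\P^*}\colon\LPhi\to L^1(\P^*)$ sends the q.s.\ class of a random variable to its $\P^*$-a.s.\ class. It is linear and continuous, and it preserves maxima and minima.

\begin{theorem}\label{thm.main}
For every separable subspace $\CH$ of $\LPhi$, there exists $\P^*\in\ca^1_+(\LPhi)$ such that $J_{\P^*}$ is an order isomorphism from $\CH$ onto a subspace of $L^1(\P^*)$. Moreover:
\begin{enumerate}[\rm(1)]
\item $\E_{\P^*}[X]>0$ for all $X\in\CH\setminus\{0\}$ with $0\peq X$.
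\item For $X,Y\in\CH$, we have $X\peq Y$ if and only if $X\le Y$ $\P^*$-a.s.
\item $\P^*$ can be taken to be a countable convex combination of priors. In particular, one can take $\P^*\in\CP$ if $\CP$ is countably convex.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}\
\begin{enumerate}[(1)]
\item Negative parts matter because the action of the priors on $\CH$ need not determine the order. Let $\Omega=\{1,2\}$, $\CP=\{\delta_1,\frac34\delta_1+\frac14\delta_2\}$, and $\phi_\P(x)=x$, and let $\CH$ be spanned by $X=(1,-1)$. After normalisation, both priors define the same element of $\CH^*$, so a weak* dense selection may return $\P^*=\delta_1$. Yet $X$ is nonnegative $\delta_1$-a.s.\ and not q.s. The argument of \cite{LN} should therefore be applied to the sublattice generated by $\CH$, once that has been shown to be separable.
\item As in \cite{LN}, the isomorphism is one of ordered vector spaces. Its inverse cannot be continuous in general. If $\CH=\LPhi=L^2([0,1])$, every admissible $\P^*$ has a density $g\in L^2([0,1])$, and $\P^*(A)/\|\ind_A\|\le\|g\ind_A\|\to0$ as the Lebesgue measure of $A$ decreases to $0$.
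\end{enumerate}
\end{remark}

\section{Separable generating sublattices}\label{sec.lattice}

A vector lattice is \textit{Dedekind $\sigma$-complete} if every nonempty countable subset which is bounded above has a supremum. It is \textit{super Dedekind complete} if every nonempty subset which is bounded above has a supremum, and this is also the supremum of a countable subset. A subspace $\CC\subset\LPhi$ is an \textit{ideal} if $Y\in\CC$ and $|X|\peq|Y|$ imply $X\in\CC$.

\begin{assumption}\label{assumption}
In this section, $\CC$ is a closed separable vector sublattice of $\LPhi$ with $\ind_\Omega\in\CC$, and the representatives of the elements of $\CC$ generate $\CF$.
\end{assumption}

This is the setting of \cite[Theorem 4.7]{LN}. It entails $\Linfty\subset\LPhi$, and that uniform convergence implies norm convergence. We write $\CM$ for the closure of $\Linfty$ in $\LPhi$.

\begin{theorem}\label{thm.super}
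Let $\P^*\in\ca^1_+(\LPhi)$ be any measure whose a.s.\ order agrees with $\peq$ on $\CC$, as provided by Theorem~\ref{thm.main}. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\CC$ is Dedekind $\sigma$-complete.
\item $\CC$ is super Dedekind complete.
\item $\CC=\CM$.
\item $\CC$ is an ideal of $\LPhi$.
\item $\CC^*=\ca(\CC)=\ca(\LPhi)\approx\P^*$, and the densities of the measures in the unit ball of this space form a weakly compact subset of $L^1(\P^*)$.
\end{enumerate}
If they hold, then so do the following:
\begin{enumerate}
\item[\rm(6)] $\CP\approx\P^*$.
\item[\rm(7)] If $\inf_{\P\in\CP}\phi_\P(x_0)>0$ for some $x_0>0$, then $\{\frac{{\rm d}\P}{{\rm d}\P^*}\mid\P\in\CP\}$ is uniformly $\P^*$-integrable.
\end{enumerate}
\end{theorem}

In (5), the unit ball may be taken for the dual norm of either $\CC$ or $\LPhi$; the proof covers both readings. The difficulty in the theorem is that a supremum formed in $\CC$ could \textit{a priori} exceed the pointwise one. The next notion allows us to bypass this issue.

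\begin{definition}
A sequence $(X_n)\subset L^0(\CP)$ \textit{fills up} $X\in L^0(\CP)$ if $0\le X_n\uparrow X$ q.s.\ and, for every $m$, there is $n>m$ with $X_n=X$ q.s.\ on $\{X_m>0\}$.
\end{definition}

\begin{lemma}\label{lem:fill}
Let $\CC$ be Dedekind $\sigma$-complete. If $(X_n)\subset\CC$ fills up $X$, and $X\peq Y$ for some $Y\in\CC$, then $\|X-X_n\|\to0$.
\end{lemma}

\begin{lemma}\label{lem:bounded}
Suppose that $\|\ind_A-X_n\|\to0$ whenever $A\in\CF$ and $(X_n)\subset\CC$ fills up $\ind_A$. Then $\CM\subset\CC$.
\end{lemma}

\section{Conclusion}\label{sec.conclusion}

Separability enters the two theorems in elementary ways. A dense sequence selects countably many priors which detect every possible loss, and these determine the order. The absence of uncountable uniformly separated sets forces a Dedekind $\sigma$-complete generating sublattice to contain all indicators, and then the same priors determine the polar events.

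\appendix

\section{Proofs of Section \ref{sec.orlicz}}\label{app.A}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\{X_n\mid n\in\N\}$ be dense in $\CH$. Choose $\P_n\in\CP$ with $\|X_n^-\|\le2\|X_n^-\|_{\P_n}$, and set
\[\P^*:=c\sum_{n=1}^\infty\frac{\P_n}{2^nt_{\P_n}},\]
where $c>0$ makes the total mass $1$. This measure is as in (3), and $\P^*\ll\CP$. By \eqref{eq:L1}, $\E_{\P^*}[|X|]\le2c\|X\|$ on $\LPhi$, so $\P^*\in\ca^1_+(\LPhi)$.

Let $X\in\CH$ with $X\ge0$ $\P^*$-a.s. For every $n$, we have $X\ge0$ $\P_n$-a.s., and thus $X_n^-\le|X-X_n|$ $\P_n$-a.s. Since also $X^-\peq|X-X_n|+X_n^-$,
\[\|X^-\|\le\|X-X_n\|+2\|X_n^-\|_{\P_n}\le3\|X-X_n\|.\]
The infimum over $n$ of the right-hand side is $0$, so $0\peq X$. The converse holds because $\P^*\ll\CP$, and taking differences gives (2). By (2), $J_{\P^*}$ is injective on $\CH$ and an order isomorphism onto its image. Injectivity gives (1).
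\end{proof}

\section{Proofs of Section \ref{sec.lattice}}\label{app.B}

We first note that
\begin{equation}\label{eq:fatou}
\|X\|\le\liminf_{n\to\infty}\|X_n\|,\quad\text{whenever }X_n\to X\text{ q.s.}
\end{equation}
Indeed, let $\lambda>\liminf_n\|X_n\|$ and $\P\in\CP$. Then $\E_\P[\phi_\P(|X_n|/\lambda)]\le1$ for infinitely many $n$. Lower semicontinuity and Fatou's Lemma carry this inequality over to $X$.

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
Otherwise, by monotonicity, there is $\ep>0$ with $\|X-X_n\|>\ep$ for all $n$. Using \eqref{eq:fatou} and the filling property in turn, choose $n_1<m_1<n_2<m_2<\dots$ such that
\[D_k:=X_{m_k}-X_{n_k}\text{ satisfies }\|D_k\|>\ep,\quad\text{and}\quad X_{n_{k+1}}=X\text{ on }\{X_{m_k}>0\}.\]
Then $0\peq D_k\peq Y$. For $j>k$, $D_j$ vanishes on $\{X_{m_k}>0\}\supset\{D_k>0\}$, so the events $\{D_k>0\}$ are q.s.\ disjoint.

For $\emptyset\ne I\subset\N$, let $S_I$ be the supremum of $\{D_j\mid j\in I\}$ in $\CC$. If $k\notin I$, disjointness shows that $(S_I-D_k)^+\in\CC$ is an upper bound of this set as well. Hence $S_I\peq(S_I-D_k)^+$, which forces $S_I=0$ on $\{D_k>0\}$. It follows that $D_k\peq|S_J-S_I|$ whenever $k\in J\setminus I$. The uncountably many elements $S_I$ thus have mutual distances greater than $\ep$, contradicting separability.
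\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Since $\CC$ is a vector sublattice containing $\ind_\Omega$, the family $\Lambda:=\{A\in\CF\mid\ind_A\in\CC\}$ is an algebra. Since $\CC$ is closed, the hypothesis gives $A\in\Lambda$ whenever a sequence in $\CC$ fills up $\ind_A$. If $A_n\uparrow A$, then $(\ind_{A_n})$ fills up $\ind_A$, so $\Lambda$ is a $\sigma$-algebra.

Let $f$ represent an element of $\CC$, and let $a\in\R$. The elements $X_n:=(n(f-a)-1)^+\wedge1$ of $\CC$ fill up $\ind_{\{f>a\}}$, because $X_{2m}=1$ on $\{X_m>0\}$. Hence $\{f>a\}\in\Lambda$, and $\Lambda=\CF$ by Assumption~\ref{assumption}. So $\CC$ contains the simple functions, and with them their closure $\CM$.
\end{proof}

The last proof uses four standard facts; see \cite[Appendix A]{FS} for the first and \cite[Chapters IV and V]{DS} for the others. The last three enter only in connection with (5) and (7).
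\begin{itemize}
\item \textit{Essential suprema:} A nonempty family of random variables on a probability space has a countable subfamily whose pointwise supremum dominates each member a.s.
\item \textit{Hahn--Banach:} A nonempty closed convex subset of a normed space is strictly separated from any point outside it by a continuous linear functional.
\item \textit{Banach--Alaoglu:} The closed unit ball of the dual of a normed space is weak* compact.
\item \textit{Dunford--Pettis:} A weakly compact subset of $L^1(\P^*)$ is uniformly integrable.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm.super}]
(1) implies (3): The two lemmas give $\CM\subset\CC$. If $0\peq X\in\CC$, the elements $X\ind_{\{X\le n\}}\in\CM\subset\CC$ fill up $X$, so $X\in\CM$ by Lemma~\ref{lem:fill}. Positive elements span $\CC$, whence $\CC=\CM$.

\smallskip

(3) implies (4): Let $|X|\peq|Y|$ with $Y\in\CM$. For $Z\in\Linfty$, the bounded random variable $X':=(X\wedge|Z|)\vee(-|Z|)$ satisfies $|X-X'|=(|X|-|Z|)^+\peq|Y-Z|$. Hence $X\in\CM$.

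\smallskip

(4) implies (6) and (2): The ideal $\CC$ contains all indicators. By the choice of $\P^*$, an event is therefore polar if and only if it is $\P^*$-null, which is (6). So $\peq$ is the $\P^*$-a.s.\ order on all of $L^0(\CP)$. If a nonempty subset of $\CC$ has an upper bound in $\CC$, its essential supremum lies between two elements of $\CC$, and thus in $\CC$. It is the supremum of a countable subset, which gives (2).

\smallskip

(2) implies (1) by definition.

\smallskip

(1)--(4) imply (5): Let $\ell\in\CC^*$ and $\mu(A):=\ell(\ind_A)$, for $A\in\CF$. This set function is bounded, vanishes on polar events, and is countably additive by Lemma~\ref{lem:fill}. By uniform approximation, $\mu$ represents $\ell$ on $\Linfty$. With $s:=\frac{{\rm d}\mu}{{\rm d}|\mu|}$ chosen to take values in $\{-1,1\}$,
\[\int|X|\,{\rm d}|\mu|=\lim_{n\to\infty}\ell\big(s\cdot(|X|\wedge n)\big)\le\|\ell\|_{\CC^*}\|X\|,\quad\text{for }X\in\LPhi.\]
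Thus $\mu$ lies in $\ca(\LPhi)$, represents $\ell$ on $\CM=\CC$, and has the same norm on $\CC$ and on $\LPhi$. As $\CC$ contains all indicators, no other measure represents $\ell$. We obtain
\[\CC^*\subset\ca(\LPhi)\subset\ca(\CC)\subset\CC^*.\]
Moreover, $\P^*\in\ca(\LPhi)\ll\CP$ and (6) give $\ca(\LPhi)\approx\P^*$. Since $L^\infty(\P^*)\subset\CC$, the map $\mu\mapsto\frac{{\rm d}\mu}{{\rm d}\P^*}$ is continuous from the weak* topology of $\CC^*$ to the weak topology of $L^1(\P^*)$. By Banach--Alaoglu, the image of the unit ball is weakly compact.

\smallskip

(5) implies (3): By \eqref{eq:L1}, $\CP\subset\ca(\LPhi)$, so $\CP\approx\P^*$. The closed unit ball $B$ of $\LPhi$ is therefore a symmetric convex subset of $L^1(\P^*)$. It is closed in $L^1(\P^*)$, by \eqref{eq:fatou} applied to a.s.\ convergent subsequences. Hahn--Banach yields
\[\|Z\|=\sup_{g\in G}\E_{\P^*}[gZ],\quad\text{for }Z\in\LPhi,\]
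where $G:=\{g\in L^\infty(\P^*)\mid\E_{\P^*}[gZ]\le1\text{ for all }Z\in B\}$. As $B$ is stable under measurable changes of sign, $\E_{\P^*}[|gZ|]\le\|Z\|$ for $g\in G$. So $G$ is contained in the weakly compact set in (5), and is uniformly integrable. If $(X_n)\subset\CC$ fills up $\ind_A$, then, for every $r>0$,
\[\|\ind_A-X_n\|\le r\,\E_{\P^*}[\ind_A-X_n]+\sup_{g\in G}\E_{\P^*}\big[|g|\ind_{\{|g|>r\}}\big].\]
Letting $n\to\infty$ and then $r\to\infty$, we see that Lemma~\ref{lem:bounded} applies, so $\CM\subset\CC$. An element of $\CC^*=\ca(\CC)$ which vanishes on $\CM$ is the zero measure. By Hahn--Banach, $\CM=\CC$.

\smallskip

(5) implies (7): Let $\delta:=1\wedge\inf_{\P\in\CP}\phi_\P(x_0)>0$ and $t:=1\vee(x_0/\delta)$. By convexity, $\phi_\P(t)\ge1$ for all $\P\in\CP$, so \eqref{eq:L1} holds with $t_\P=t$. Hence all measures $\P/(2t)$, $\P\in\CP$, lie in the unit ball in (5), and Dunford--Pettis completes the proof.
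\end{proof}

\end{document}
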